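\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Planar free boundaries of finite index]{An elementary classification of planar one-phase solutions of finite Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Basulto and Kamburov that classifies the global solutions of finite Morse index to the one-phase free boundary problem in the plane. The argument needs no spectral theory and no minimal surfaces. In particular, it does not invoke Traizet's classification of the solutions of finite topology, but reproves it, with Schoen's characterization of the catenoid replaced by the Hopf lemma for an explicit family of harmonic functions.
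\end{abstract}

\maketitle

\section{Introduction}

The one-phase free boundary problem (FBP) in the plane asks for a function $u:\R^2\to[0,\infty)$ with
\begin{equation}\label{FBP}
\left\{
\begin{aligned}
\Delta u=0 & \quad \mbox{in } \Om:=\{u>0\}, \\
|\nabla u|=1 & \quad \mbox{on } F:=\de\Om.
\end{aligned}\right.
\end{equation}
These are the Euler-Lagrange equations of the energy $\int(|\nabla u|^2+1_{\{u>0\}})\,dx$ of Alt and Caffarelli \cite{AC}. We always assume that the \emph{free boundary} $F$ is nonempty, which only excludes the constants. Solutions are identified up to similarity, that is, up to rigid motions and the rescalings $\lambda u(\cdot/\lambda)$. Writing $z=x_1+ix_2$, the basic examples are
\begin{itemize}
\item the \emph{one-plane solution} $P(z)=x_1^+$,
\item the \emph{disk-complement solution} $L(z)=(\log|z|)^+$,
\item the \emph{double hairpin solution} $H$ of Hauswirth, H\'elein and Pacard \cite{HHP}, which is given in its positive phase $\{|x_2|<\pi/2+\cosh x_1\}$ by
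\begin{equation}\label{eq:hairpin}
H(\zeta+\sinh\zeta)=\re\cosh\zeta,\qquad |\im\zeta|<\pi/2.
\end{equation}
\end{itemize}
All three have \emph{finite topology}, meaning that $F$ has finitely many components. Khavinson, Lundberg and Teodorescu \cite{KLT} showed that there are no further examples with $\Om$ simply connected or with bounded zero set. Traizet \cite[Theorem 12]{Traizet} then proved that the list contains every solution of finite topology with $\Om$ connected. His proof turns $u$ into a complete embedded minimal surface in $\R^3$ and rests on Schoen's characterization of the catenoid \cite{Schoen}, which is obtained by moving planes.

The second variation of the energy at $u$ is the quadratic form (\cite{CJK})
\begin{equation}\label{eq:Q}
Q(\phi):=\int_\Om|\nabla\phi|^2\,dx-\int_F\kappa\,\phi^2\,ds,\qquad \phi\in C_c^\infty(\Omb),
\end{equation}
where $\kappa=\operatorname{div}(\nabla u/|\nabla u|)$ is the curvature of $F$. The \emph{Morse index} $\ind(u)$ is the supremum of the dimensions of the subspaces on which $Q$ is negative definite, and $u$ is \emph{stable} if $\ind(u)=0$. Our purpose is to give a simple proof of the following result of Basulto and Kamburov \cite[Theorem 1.1]{BK}.

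\begin{theorem}\label{thm:class}
Let $u$ be a global classical solution of \eqref{FBP} with connected positive phase and finite index. Then $u$ has finite topology and, up to similarity, it is one of $P$, $L$ and $H$. Moreover, $P$ is stable and $\ind(L)=\ind(H)=1$.
\end{theorem}

The proof in \cite{BK} develops the spectral theory of a Dirichlet-Robin problem, deduces that $u$ has finite topology, and then quotes Traizet's theorem, which is its deepest ingredient. The proof below uses only textbook facts about harmonic functions, holomorphic functions and plane curves.

The new step is Proposition \ref{prop:noloops}, which shows that a closed free boundary curve cannot coexist with an unbounded one. To each unit complex number $a$ we attach a harmonic function $h_a$, constant on every component of $F$, such that
\[
|\nabla h_a|=\tfrac12|\nabla u-\bar a|^2\qquad\text{and}\qquad h_a+h_{-a}=2u.
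\]
The normal $\nabla u$ of a closed curve takes every direction, so the Hopf lemma prevents $h_a$ from being minimal on such a curve. This lets us choose $a$ with $h_a\geq 0$ and $h_{-a}\geq0$. As their sum vanishes on $F$, both are then minimal on \emph{every} component of $F$, and so no component is closed.

The other steps are streamlined versions of known arguments. The logarithmic cutoff, the counting of sectors and the transfer of $Q$ to the unit disk follow \cite{BK}, where the model is Fischer-Colbrie's work \cite{FC} on minimal surfaces. The potential $W$ from which we build $h_a$ comes from \cite{Traizet}. Further sources are indicated where they are used. For the recent theory of finite index solutions in dimensions $n\geq3$, where symmetry is obtained from asymptotic expansions and moving planes, see \cite{FFS, BK26, LWWY}.

Section \ref{sec:prelim} contains the gradient bound and the convexity of the components of the zero set. In Section \ref{sec:fintop} we pass from finite index to finite topology. In Section \ref{sec:class} we classify the solutions of finite topology, and in Section \ref{sec:index} we compute their indices with the help of a trace inequality, recalled in the Appendix.

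\section{Preliminaries}\label{sec:prelim}

We work with the same class of solutions as \cite{BK}.

\begin{defn}
A continuous function $u:\R^2\to[0,\infty)$ is a global classical solution if $F$ is a smooth embedded curve, not necessarily connected, that has $\Om$ on one side and $Z:=\{u=0\}$ on the other, $u\in C^\infty(\Omb)$, and \eqref{FBP} holds pointwise.
\end{defn}

From now on $u$ is such a solution, $\Om$ is connected and $F\neq\emptyset$. We identify vectors with complex numbers and write $B_r=\{|z|<r\}$, $\Dd=B_1$. The function
\[
G:=u_{x_1}-iu_{x_2}
\]
is holomorphic in $\Om$ and satisfies $du=\re(G\,dz)$. On $F$, its conjugate $\overline G=\nabla u$ is the unit normal pointing into $\Om$. We orient $F$ so that $Z$ lies to its left. Then $dz=i\overline G\,ds$ along $F$, and therefore
\begin{equation}\label{eq:bdry}
G\,dz=i\,ds,\qquad G^2\,dz=-d\bar z,\qquad |dG|=|\kappa|\,ds\qquad\text{along }F.
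\end{equation}

We will need two classical principles of Phragm\'en and Lindel\"of (compare \cite[\S5.6]{Tit}).

\begin{lemma}\label{lem:PL}
Let $f\in C(\Omb)$ be bounded and holomorphic in $\Om$.
\begin{enumerate}[(i)]
\item We have $\sup_\Om|f|\leq\sup_F|f|$.
\item If the interior of $Z$ contains a closed ray and $f(z)\to0$ as $z\to\infty$ in $F$, then $f(z)\to0$ as $z\to\infty$ in $\Omb$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i).} The function $(|f|-\sup_F|f|)^+$, extended by zero to $Z$, is bounded and subharmonic in the plane. By Liouville's theorem it is constant, hence zero.

\emph{(ii).} We may assume that the ray is $(-\infty,0]$, so that $\re\sqrt z>0$ on $\Omb$. For $\lambda>0$ put $m_\lambda(z):=\sqrt z/(\sqrt z+\lambda)$. Then $|m_\lambda|\leq\min\{1,|z|^{1/2}/\lambda\}$. Given $\e>0$, we can thus fix $\lambda$ so large that $|fm_\lambda|\leq\e$ on $F$, and hence on $\Omb$ by (i). Since $m_\lambda(z)\to1$ as $z\to\infty$, we get $\limsup_{z\to\infty}|f|\leq\e$.
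\end{proof}

The following gradient bound is well known (see \cite[Proposition A.5]{KW}). In the plane its proof is brief.

\begin{lemma}\label{lem:grad}
Either $u=P$ up to a rigid motion, or $|G|<1$ in $\Om$ and $\kappa>0$ on $F$.
\end{lemma}
\begin{proof}
Let $z\in\Om$, and let $z+\rho v$, with $|v|=1$, be a point of $F$ nearest to $z$. Harnack's inequality in the disk of radius $\rho$ about $z$ gives
\[
|\nabla u(z)|\leq \frac{2u(z)}{\rho}\qquad\text{and}\qquad \frac{u(z+(\rho-t)v)}{t}\geq\frac{u(z)}{2\rho-t}\quad\text{for }0<t<\rho.
\]
Letting $t\to0$ and using $|\nabla u|=1$ on $F$, we find $u(z)\leq2\rho$. So $|G|\leq4$, and Lemma \ref{lem:PL}(i) improves this to $|G|\leq1$. If $|G|=1$ at a point of $\Om$, then $G$ is constant and $u$ is a one-plane solution. Otherwise, the Hopf lemma for the subharmonic function $|G|^2$ yields $\kappa=-\frac12\nabla u\cdot\nabla|G|^2>0$ on $F$.
\end{proof}

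\emph{In the rest of this section, and in Sections \ref{sec:fintop} and \ref{sec:class}, we assume the second alternative.} Each component $K$ of $Z$ is then closed, connected and locally convex, hence convex by the Tietze-Nakajima theorem (see \cite{Val}). Since $\kappa>0$, it contains no line, so $\de K$ is a single component of $F$. Let $\tau(K):=\int_{\de K}\kappa\,ds$ be the angle through which the tangent of $\de K$ turns. As for any such convex set, there are two cases:
\begin{enumerate}[(A)]
\item $K$ is bounded. Then $\de K$ is a closed curve, $\tau(K)=2\pi$, and $G(\de K)=\de\Dd$.
\item $K$ is unbounded. Then $\de K$ is an arc going to infinity in both directions, and $\tau(K)\leq\pi$. The two limiting directions span a sector of opening $\pi-\tau(K)$, possibly a ray, which lies in the interior of $K$ whenever its vertex does.
\end{enumerate}

\section{Finite index forces finite topology}\label{sec:fintop}

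Fix $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $R>1$, the smooth cutoff $\eta_R(z):=\chi(\log|z|/\log R)$ equals $1$ in $B_R$, vanishes outside $B_{R^2}$, and satisfies
\begin{equation}\label{eq:cutoff}
\int_{\R^2}|\nabla\eta_R|^2\,dx=\frac{C}{\log R},\qquad C:=2\pi\int_\R(\chi')^2.
\end{equation}

\begin{prop}\label{prop:fintop}
If $\ind(u)<\infty$, then $\int_F\kappa\,ds<\infty$ and $u$ has finite topology.
\end{prop}
\begin{proof}
For $S>R^2$, the function $\eta_S-\eta_R$ is supported in $\{R\leq|z|\leq S^2\}$, and
\[
Q(\eta_S-\eta_R)\leq\frac{2C}{\log R}-\int_{F\cap(B_S\setminus B_{R^2})}\kappa\,ds.
\]
Suppose that $\int_F\kappa\,ds=\infty$. Since $\kappa$ is integrable on bounded parts of $F$, for each $R$ the right-hand side is negative once $S$ is large. This produces infinitely many test functions with disjoint supports and $Q<0$. The form $Q$ is negative definite on their span, contradicting $\ind(u)<\infty$.

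Now let $K_1,\dots,K_N$ be distinct components of $Z$. The openings of disjoint sectors add up to at most $2\pi$, as one sees by comparing areas in a large disk. Hence (A) and (B) give $\sum_j(\pi-\tau(K_j))\leq2\pi$, the bounded components contributing negative terms. Thus $N\leq2+\frac1\pi\int_F\kappa\,ds$.
\end{proof}

\section{Global solutions of finite topology}\label{sec:class}

In this section we assume that $u$ has finite topology, and make no use of the index.

We begin with a bounded zero set, a case that is contained in \cite[Theorem 3.2]{KLT}. We use the familiar device of forcing equality in the isoperimetric inequality, which has recently been applied to \eqref{FBP} by Bi \cite{Bi}. Recall that a compact set with smooth boundary of length $\ell$ has area at most $\ell^2/4\pi$, with equality only for a single disk.

\begin{prop}\label{prop:disk}
If $Z$ is bounded, then $u=L$ up to similarity.
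\end{prop}
\begin{proof}
Being bounded and holomorphic near infinity, $G$ has an expansion $c_0+c/z+O(|z|^{-2})$. Then $u=\re(c_0z)+O(\log|z|)$, and $u\geq0$ forces $c_0=0$. Let $\ell$ be the length of $F$ and $|Z|$ the area of $Z$. By Cauchy's theorem, \eqref{eq:bdry} and Green's formula,
\[
2\pi i\,c=\int_FG\,dz=i\ell,\qquad 2\pi i\,c^2=\int_FzG^2\,dz=-\int_Fz\,d\bar z=2i|Z|.
\]
Hence $\ell^2=4\pi|Z|$, and after a similarity $Z=\overline\Dd$. On $F$ we now have $G=\bar z=1/z$. Lemma \ref{lem:PL}(i) gives $G\equiv1/z$, so $u=L$.
\end{proof}

Assume next that $Z$ has $k\geq1$ unbounded components. Let $\gamma(s)$, $s\geq0$, be either half of the boundary of one of them, parametrized by arclength. By (B), $\gamma'(s)$ tends to a unit vector. Then $\gamma(s)/s$ has the same limit, and $\frac{d}{ds}|\gamma(s)|\to1$. So, for large $R$, the set $F\setminus B_R$ consists of $2k$ disjoint arcs, each of which crosses every circle $\de B_r$, $r\geq R$, exactly once and transversally. They cut $\{|z|>R\}$ into $2k$ regions, lying alternately in $Z$ and in $\Om$. We call the latter ones the \emph{ends} $E_1,\dots,E_k$. Each end has the form
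\begin{equation}\label{eq:end}
\{re^{i\theta}: r>R,\ \theta_-(r)<\theta<\theta_+(r)\},
\end{equation}
where $\theta_\pm(r)\to\beta_\pm$ as $r\to\infty$, and the outward unit tangents of its two sides tend to $e^{i\beta_\pm}$.

The next lemma is part of \cite[Theorem 6]{Traizet}. We derive it from Lindel\"of's classical argument.

\begin{lemma}\label{lem:ends}
For each $j$, $G(z)$ tends to a limit $b_j\in\de\Dd$ as $z\to\infty$ in $\overline{E_j}$. Moreover, $k\leq2$.
\end{lemma}
\begin{proof}
Along the $2k$ arcs the unit normal converges, so $G$ has limits $c_1,\dots,c_{2k}\in\de\Dd$. By (B) and Lemma \ref{lem:PL}(ii), the product $\prod_l(G-c_l)$ tends to $0$ at infinity in $\Omb$. For large $r$, the connected set $G(\overline{E_j}\setminus B_r)$ therefore lies in an arbitrarily small neighborhood of the finite set $\{c_l\}$, and so it shrinks to one of its points.

Along the two sides of the end \eqref{eq:end}, the inner normal $\nabla u$ tends to $ie^{i\beta_-}$ and $-ie^{i\beta_+}$. We have just seen that these limits agree, so $\beta_+-\beta_-=\pi$. The openings of the ends add up to at most $2\pi$, whence $k\leq2$.
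\end{proof}

We come to the key step.

\begin{prop}\label{prop:noloops}
If $Z$ is unbounded, then no component of $F$ is a closed curve.
\end{prop}
\begin{proof}
Let $\Gamma_1$ and $\Gamma_2$ be the unbounded components of $F$, with $\Gamma_1=\Gamma_2$ if $k=1$.

The $1$-form $d\bar z+G^2dz$ is closed in $\Om$ and vanishes along $F$ by \eqref{eq:bdry}. Every loop in $\Omb$ is homologous to an integer combination of the closed components of $F$, so the form has no periods. Hence there is a function $W:\Omb\to\Cc$, constant on each component of $F$, with
\[
dW=\tfrac12(d\bar z+G^2dz),\qquad W|_{\Gamma_1}=0.
\]
(Up to a constant, $\bar z-W$ is the map $\psi$ of \cite[Theorem 9]{Traizet}.) For $a\in\de\Dd$ define
\[
h_a:=u-\re(\bar aW).
\]
This function is harmonic in $\Om$, smooth in $\Omb$ and constant on each component of $F$. Its differential is
\begin{equation}\label{eq:dh}
dh_a=\re\Big[\Big(G-\frac a2-\frac{\bar aG^2}{2}\Big)dz\Big]=-\frac12\re\big[\bar a\,(G-a)^2dz\big].
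\end{equation}

\smallskip
\noindent\emph{Step 1. Every point at which $h_a$ attains its minimum over $\Omb$ lies on $\Gamma_1\cup\Gamma_2$.}
By \eqref{eq:dh}, $\nabla h_a$ vanishes exactly where $G=a$. Since $|G|<1$ in $\Om$, there is no minimum point in $\Om$. If one point of a closed component of $F$ were a minimum point, then all of its points would be. By (A), at one of them $G=a$ and so $\nabla h_a=0$, which contradicts the Hopf lemma.

\smallskip
\noindent\emph{Step 2. For every $a\in\de\Dd$,}
\begin{equation}\label{eq:min}
h_a\geq\min\{h_a|_{\Gamma_1},\,h_a|_{\Gamma_2}\}\quad\text{in }\Omb.
\end{equation}
Both sides are continuous in $a$, so we may assume that $a\neq b_j$ for all $j$. By Step 1, it is enough to show that $h_a$ attains its infimum. As $z\to\infty$ in $E_j$, the derivatives of $u$ and $h_a$ in the direction $\bar b_j$ tend, respectively, to
\[
\re(b_j\bar b_j)=1\qquad\text{and}\qquad-\tfrac12\re\big[\bar a\,\bar b_j(b_j-a)^2\big]=1-\re(\bar ab_j)>0.
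\]
Fix $r>R$ so large that, for each $j$, both derivatives exceed a positive constant in $E_j\setminus\overline{B_r}$. Start at any point of this set and move along a straight line in the direction $-\bar b_j$. As long as we stay in the set, $h_a$ decreases and $u$ decreases at a definite rate. Since $u\geq0$, we must reach its boundary, which lies in $F\cup\de B_r$. The infimum of $h_a$ over $\Omb$ is therefore its infimum over $F\cup(\Omb\cap\overline{B_r})$. The latter is attained, because $h_a$ takes finitely many values on $F$ and $\Omb\cap\overline{B_r}$ is compact.

\smallskip
\noindent\emph{Step 3. Conclusion.}
Choose $a\in\de\Dd$ with $\re(\bar a\,W|_{\Gamma_2})=0$. Then $h_a$ and $h_{-a}$ vanish on $\Gamma_1\cup\Gamma_2$, so both are nonnegative by \eqref{eq:min}. Since $h_a+h_{-a}=2u=0$ on $F$, every point of $F$ is a minimum point of $h_a$. By Step 1, $F=\Gamma_1\cup\Gamma_2$.
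\end{proof}

What remains is the simply connected case, which was settled in \cite{KLT}. With Lemma \ref{lem:ends} at hand it can be done directly. We use Herglotz's theorem (see \cite[Chapter 6]{ABR}): a positive harmonic function $v$ in $\Dd$ is the Poisson integral of a finite positive measure on $\de\Dd$, namely the weak limit of $v(re^{i\theta})\,d\theta/2\pi$ as $r\uparrow1$.

\begin{prop}\label{prop:hairpin}
If $Z$ is unbounded, then $u=H$ up to similarity.
\end{prop}
\begin{proof}
We first show that $G:\Om\to\Dd$ is a bijection. Traverse $F$ as the boundary of $\Om$. Each end has one incoming and one outgoing side, along which $G$ has the same limit. So the image of $F$ under $G$, together with the points $b_j$, is a cycle $\sigma$ in $\de\Dd$. By \eqref{eq:bdry}, (B) and Proposition \ref{prop:noloops}, its length is $\int_F\kappa\,ds\leq k\pi\leq2\pi$.

Given $\xi\in\Dd$, apply the argument principle to $G-\xi$ in $\Om\cap B_r$ and let $r\to\infty$. The contribution of the arcs $E_j\cap\de B_r$ tends to zero, since their images shrink to the points $b_j$. Thus the number of solutions of $G=\xi$ is the winding number of $\sigma$ about $\xi$. This number does not depend on $\xi\in\Dd$, is positive for $\xi\in G(\Om)$, and is at most $k/2\leq1$. Hence $k=2$ and $G$ maps $\Om$ conformally onto $\Dd$.

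If $\xi\in\Dd$ tends to a point of $\de\Dd\setminus\{b_1,b_2\}$, then $G^{-1}(\xi)$ stays bounded by Lemma \ref{lem:ends}, and it can accumulate only on $F$. So the positive harmonic function $v:=u\circ G^{-1}$ extends continuously by zero to $\de\Dd\setminus\{b_1,b_2\}$. Herglotz's theorem gives
\[
v(\xi)=\re\Big(\alpha_1\frac{b_1+\xi}{b_1-\xi}+\alpha_2\frac{b_2+\xi}{b_2-\xi}\Big),\qquad\alpha_1,\alpha_2\geq0,\quad\alpha_1+\alpha_2>0.
\]
Since $\nabla u$ vanishes at $G^{-1}(0)$, we have $0=\nabla v(0)=2(\alpha_1b_1+\alpha_2b_2)$. Therefore $\alpha_1=\alpha_2$ and $b_2=-b_1$. After rotating and rescaling $u$, we may assume that $b_1=1$ and $\alpha_1=1/2$.

Now parametrize $\Om$ by $\zeta:=\log\frac{1+G}{1-G}$, which ranges over the strip $|\im\zeta|<\pi/2$. Then $G=\tanh(\zeta/2)$ and $u=\re\cosh\zeta$. The identity $du=\re(G\,dz)$ yields
\[
\frac{dz}{d\zeta}=\frac{\sinh\zeta}{\tanh(\zeta/2)}=1+\cosh\zeta.
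\]
So $z=\zeta+\sinh\zeta$ after a translation, and we have arrived at \eqref{eq:hairpin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
In the first alternative of Lemma \ref{lem:grad}, $u$ is a one-plane solution. Its free boundary is a line, and it is stable because $\kappa\equiv0$. In the second, $u$ has finite topology by Proposition \ref{prop:fintop}, so it is similar to $L$ or $H$ by Propositions \ref{prop:disk} and \ref{prop:hairpin}. The index is invariant under similarities, and its value for $L$ and $H$ is found in Proposition \ref{prop:index} below.
\end{proof}

\section{The Morse index of the nonflat solutions}\label{sec:index}

\begin{prop}\label{prop:index}
If $u=L$ or $u=H$, then $\ind(u)=1$.
\end{prop}
\begin{proof}
Since $\kappa>0$, \eqref{eq:cutoff} gives $Q(\eta_R)\leq C/\log R-\int_{F\cap B_R}\kappa\,ds<0$ for large $R$. Hence $\ind(u)\geq1$.

For the upper bound we transfer $Q$ to the disk, as in \cite[Section 5]{BK}. We have $G=1/z$ for $L$ and $G=\tanh(\zeta/2)$ for $H$. So $G$ is a conformal diffeomorphism of $\Omb$ onto $\overline\Dd\setminus\{0\}$ or $\overline\Dd\setminus\{\pm1\}$, respectively. If $\phi\in C_c^\infty(\Omb)$, then $\psi:=\phi\circ G^{-1}$ vanishes near the omitted points, and thus belongs to $C^\infty(\overline\Dd)$. The Dirichlet integral is conformally invariant and $\kappa\,ds=|dG|$ by \eqref{eq:bdry}, so
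\[
Q(\phi)=\int_\Dd|\nabla\psi|^2-\int_{\de\Dd}\psi^2\,d\theta.
\]
By Lemma \ref{lem:trace}, $Q(\phi)\geq0$ under the single linear condition $\int_{\de\Dd}\psi\,d\theta=0$. Every two-dimensional space of test functions has a nonzero element satisfying this condition, so $\ind(u)\leq1$.
\end{proof}

\appendix

\section{A trace inequality on the disk}

For completeness we prove the classical inequality that bounds the first nonzero Steklov eigenvalue of the disk from below by $1$.

\begin{lemma}\label{lem:trace}
If $\psi\in C^\infty(\overline\Dd)$ and $\int_{\de\Dd}\psi\,d\theta=0$, then $\int_{\de\Dd}\psi^2\,d\theta\leq\int_\Dd|\nabla\psi|^2$.
\end{lemma}
\begin{proof}
Write $\psi(re^{i\theta})=\sum_{n\in\mathbb Z}\psi_n(r)e^{in\theta}$. By hypothesis $\psi_0(1)=0$. For $n\neq0$ we have $\psi_n(0)=0$, so
\[
|\psi_n(1)|^2\leq\int_0^12|\psi_n||\psi_n'|\,dr\leq\int_0^1\Big(|\psi_n'|^2+\frac{n^2}{r^2}|\psi_n|^2\Big)r\,dr.
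\]
Summing over $n$ and using Parseval's identity gives the claim.
\end{proof}

\end{document}
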